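\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}{\mathcal}
\renewcommand{\d}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\newtheorem{teo}{Theorem}[section]
\newtheorem{defin}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}

\begin{document}

\title[Wave equation on Lipschitz moving domains]{The wave equation on Lipschitz moving domains: energy balance for weak solutions and sharp conditions for well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove existence, uniqueness, square integrability of the normal derivative and an exact energy balance for finite-energy solutions of the wave equation on moving domains whose boundary is only Lipschitz in space and time. The hypothesis is that the boundary is locally a graph moving slower than the waves. It covers every Lipschitz domain transported by subsonic $C^1$ diffeomorphisms. Counterexamples show that the speed threshold is optimal and that $C^1$ cannot be replaced by bi-Lipschitz. As an application, Griffith's criterion for dynamic debonding is extended to finite-energy solutions.
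\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper concerns the Dirichlet problem for the wave equation on a family of domains $\Omega_t\subseteq\R^N$. If the boundary moves with normal velocity $\omega$, a smooth solution loses energy through it at the rate $\frac12\omega(1-\omega^2)(\partial_\nu u)^2$ per unit area. In models for the debonding of a thin film this flux drives the front. It is therefore important to know for which solutions and domains the formula holds.

Smooth noncylindrical domains are classically treated by a change of variables \cite{CB,DZ,Sik}. Square integrability of $\partial_\nu u$ for finite-energy solutions, known as hidden regularity, is proved in \cite{LLT} for smooth cylinders; for smooth time-like boundaries see \cite[Section 24.1]{Hor} and \cite{BC,MM}. Rough growing domains are considered in \cite{BLM,DMT,LMRS}, where existence holds in great generality, while uniqueness requires further assumptions. Lipschitz debonding fronts have been handled in dimension one and under radial symmetry, by means of d'Alembert's formula \cite{DLN,LMS}.

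The closest result to ours is due to Lazzaroni, Molinarolo, Riva and Solombrino \cite[Theorem 4.4]{LMRS}. They prove existence, uniqueness and the energy balance when $\Omega_t=\Phi(t,\Omega_0)$, with $\Phi$ of class $C^{2,1}$, $|\dot\Phi|<1$, and $\Omega_0$ convex or $C^2$. The data must be compatible and one derivative smoother than finite energy, since the proof goes through $H^2$ regularity. In \cite[Remark 1.6]{LMRS} they ask for an energy balance valid for weak solutions.

In Section~\ref{sec:setting} we state such a balance, together with well-posedness and hidden regularity (Theorem~\ref{main}). The data have finite energy and the boundary is Lipschitz in space and time, with arbitrary spatial Lipschitz constant. We only require that locally it is a graph moving at a speed less than $1$, in the sense of condition \eqref{T}. In particular $\Phi$ may be of class $C^1$ and $\Omega_0$ may be any bounded Lipschitz domain. Of course $H^2$ regularity is lost at this level.

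The main difficulty is the equality in the energy balance. Smoothing the domain gives only weak convergence of the normal derivatives, and thus an inequality. The tangential mollifiers used in \cite{LP} to identify weak and strong solutions need a smoother boundary. In Section~\ref{sec:kernel} we construct a mollifier, supported in a cone, which satisfies a mean value formula for the wave operator. It expresses the boundary gradient of the mollified solution as an approximate identity acting on the normal derivative. The construction was suggested by \'Asgeirsson's theorem \cite{Asg} and by the support properties of causal commutators \cite{Dys}.

Section~\ref{sec:proof} contains the proof of Theorem~\ref{main} and its extension to $H^1$ boundary data. Besides the mollifier, it uses two classical tools: a multiplier transversal to the boundary, as in \cite{Hor,JK,LLT}, and a variant of Ladyzhenskaya's test function \cite{Lad}.

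In Section~\ref{sec:sharp} we show that the natural weaker hypothesis $\|\omega\|_\infty<1$ is not enough. Existence can fail for convex polygons moved by bi-Lipschitz maps with arbitrarily small $|\dot\Phi|$ (Theorem~\ref{ce1}). If the constant $1$ in \eqref{T} is replaced by any larger number, uniqueness and the energy balance fail, even for growing domains with arbitrarily small $\omega$ (Theorem~\ref{ce2}).

Section~\ref{sec:deb} deals with debonding. We do not address the well-posedness of the coupled debonding problem. Moreover, when the graph grows at a speed reaching $1$ we prove uniqueness, but we leave the energy balance open.

\subsection*{Notation}
We write $z=(t,x)$, $x=(x',x_N)$, $Dw=(\dot w,\nabla w)$ and $\Box w=\ddot w-\Delta w$. The gradient in $x'$ is $\nabla'$; if $N=1$ the primed variables are absent. Functions vanishing on the lateral boundary, and forcing terms, are extended by zero outside the domain. Results of \cite{LMRS} are numbered as in the arXiv version.

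\section{Weak solutions on Lipschitz moving domains}\label{sec:setting}

Let $\{\Omega_t\}_{t\in[0,T]}$ be nonempty open subsets of a fixed ball of $\R^N$. Set
\[
\mc O=\{(t,x):0<t<T,\ x\in\Omega_t\},\qquad \Gamma=\{(t,x):0<t<T,\ x\in\partial\Omega_t\},
\]
and let $\mc O_t$, $\Gamma_t$ be their parts with time in $(0,t)$.

\begin{defin}
The family is \emph{Lipschitz} if every point of the slab $[0,T]\times\R^N$ has a neighbourhood in the slab where, after a rotation of $\R^N$, the set $\{(t,x):x\in\Omega_t\}$ coincides with the epigraph
\[
\mc D=\{(t,x)\in\R^{1+N}:x_N>\varphi(t,x')\}
\]
of a Lipschitz function $\varphi\colon\R\times\R^{N-1}\to\R$. It is \emph{uniformly time-like} if each $\varphi$ can be chosen so that, for some $v\in\R^{N-1}$,
\begin{equation}\label{T}\tag{T}
|v|^2+\beta^2<1,\qquad\text{where }\ \beta:=\|\dot\varphi+v\cdot\nabla'\varphi\|_{L^\infty}.
\end{equation}
\end{defin}

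For $v=0$ the condition reads $\|\dot\varphi\|_\infty<1$; the vector $v$ allows the graph to drift sideways. With $J=\sqrt{1+|\nabla'\varphi|^2}$, the outer normal to $\Omega_t$, the normal velocity and the measure $\d\sigma=\d\mc H^{N-1}\d t$ on $\Gamma$ are
\[
\nu=(\nabla'\varphi,-1)/J,\qquad \omega=-\dot\varphi/J,\qquad \d\sigma=J\d x'\d t .
\]
The vector $n:=(-\omega,\nu)$ satisfies $n\d\sigma=\nu_{\mc O}\d\mc H^N$, so these objects do not depend on the chart. Under \eqref{T}, the Cauchy--Schwarz inequality gives $\omega^2\le|v|^2+\beta^2<1$.

We study the problem
\begin{equation}\label{P}
\Box u=f\ \text{ in }\mc O,\qquad u=0\ \text{ on }\Gamma,\qquad u(0)=u_0,\quad\dot u(0)=u_1,
\end{equation}
with data
\begin{equation}\label{data}
u_0\in H^1_0(\Omega_0),\qquad u_1\in L^2(\Omega_0),\qquad f\in L^1(0,T;L^2(\Omega_t)).
\end{equation}

\begin{defin}\label{weak}
For a Lipschitz family, a \emph{weak solution} of \eqref{P} is a function $u\in H^1(\mc O)$ with $u=0$ on $\Gamma$ and $u(0)=u_0$, such that
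\[
\int_{\mc O}(\nabla u\cdot\nabla\eta-\dot u\dot\eta)=\int_{\mc O}f\eta+\int_{\Omega_0}u_1\,\eta(0)
\]
for every $\eta\in H^1(\mc O)$ with $\eta=0$ on $\Gamma$ and $\eta(T)=0$.
\end{defin}

By density it suffices to test with smooth functions vanishing near $\overline\Gamma$ and near $t=T$. Hence for $f\in L^2(\mc O)$ this is the notion of \cite[Definition 1.2]{LMRS}. We set $E(t)=\frac12\|Du(t)\|^2_{L^2(\Omega_t)}$.

\begin{teo}\label{main}
Let $\{\Omega_t\}$ be uniformly time-like and assume \eqref{data}. Then \eqref{P} has exactly one weak solution $u$, and the following hold.
\begin{enumerate}
\item[(i)] $u\in C^0([0,T];H^1(\R^N))\cap C^1([0,T];L^2(\R^N))$.
\item[(ii)] There is a unique function $\partial_\nu u\in L^2(\Gamma)$ such that
\begin{equation}\label{jump}
\Box u=f+(1-\omega^2)\,\partial_\nu u\;\sigma
\end{equation}
as distributions on $(0,T)\times\R^N$. With $C$ depending only on the family,
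\[
\max_{[0,T]}E^{1/2}+\|\partial_\nu u\|_{L^2(\Gamma)}\le C\big(\|u_0\|_{H^1}+\|u_1\|_{L^2}+\|f\|_{L^1(L^2)}\big).
\]
\item[(iii)] For every $t\in[0,T]$,
\begin{equation}\label{EB}
E(t)+\int_{\Gamma_t}\frac\omega2(1-\omega^2)(\partial_\nu u)^2\d\sigma=E(0)+\int_{\mc O_t}f\dot u .
\end{equation}
\item[(iv)] There are $w_j\in C^\infty_c(\R^{1+N})$ such that $\sup_t\|D(w_j-u)(t)\|_{L^2(\Omega_t)}\to0$, $\Box w_j\to f$ in $L^1(0,T;L^2(\Omega_t))$, and $w_j\to0$, $Dw_j\to(\partial_\nu u)\,n$ in $L^2(\Gamma)$.
\end{enumerate}
\end{teo}

If $u\in H^2(\mc O)$, Green's formula shows that $\partial_\nu u$ is the usual normal derivative. Thus \eqref{EB} extends the balance of \cite[Theorem 4.4]{LMRS}, whose geometric hypotheses are a special case of the following ones.

\begin{cor}\label{C1}
Let $\Omega_0$ be a bounded Lipschitz domain and let $\Omega_t=\Phi(t,\Omega_0)$, where $\Phi$ is the restriction to $[0,T]\times\overline\Omega_0$ of a $C^1$ map. Assume that each $\Phi(t,\cdot)$ is injective on $\overline\Omega_0$ with invertible Jacobian matrix, and that $|\dot\Phi|<1$. Then the family is uniformly time-like, and Theorem~\ref{main} applies.
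\end{cor}

The corollary is proved in Section~\ref{sec:ex}.

\section{A mean value formula and approximation up to the boundary}\label{sec:kernel}

In this section $\mc D$ is an epigraph satisfying \eqref{T}. With $L=\|\nabla'\varphi\|_\infty$, consider the cone
\[
\mc C=\{y=(s,y',y_N):\ y_N>\beta|s|+L|y'-sv|\}.
\]
If $z\in\overline{\mc D}$, then $z+\mc C\subseteq\mc D$. If $z\in\partial\mc D$, then $z-\mc C$ does not meet $\overline{\mc D}$.

\begin{lemma}\label{kernel}
There are $K,\rho,\rho^-\in C^\infty(\R^{1+N})$, all of whose derivatives (including those of order zero) are $O((1+|y|)^{-N-3})$, such that
\[
\Box K=\rho+\rho^-,\qquad \supp\rho\subseteq\mc C,\qquad\supp\rho^-\subseteq-\mc C,\qquad\int\rho=1 .
\]
\end{lemma}

\begin{proof}
Fix $\beta<c_1<c_2<\sqrt{1-|v|^2}$ and $m=N+3$. Take nonnegative, nonzero functions $\chi\in C_c^\infty((c_1^2,c_2^2))$ and $G_0\in C_c^\infty((1,2))$, and let $G=G_0^{(m)}$. Define
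\[
H(s,r)=\sgn(r)\int\chi(\lambda)\,G(r^2-\lambda s^2)\d\lambda,\qquad(s,r)\in\R^2 .
\]
This function is smooth and supported in $\{1+c_1^2s^2\le r^2\le2+c_2^2s^2\}$.

\emph{Step 1: decay.} For $|s|\ge1$, substitute $\mu=r^2-\lambda s^2$ and integrate by parts $m$ times:
\[
H(s,r)=\sgn(r)\,s^{-2m-2}\int\chi^{(m)}\Big(\frac{r^2-\mu}{s^2}\Big)G_0(\mu)\d\mu .
\]
Here $|r|\le2|s|$ on the support, so all derivatives of $(r^2-\mu)/s^2$ are bounded there. Hence $H$ and all its derivatives are $O((1+|s|+|r|)^{-2m-2})$.

\emph{Step 2: the mass $A=\iint_{r>0}H$ is not zero.} The same substitution, now in the variable $r$, gives
\[
\iint_{r>0,\,|s|<R}H=\iint\frac{\chi(\lambda)}{\sqrt\lambda}\,G(\mu)\operatorname{arsinh}\big(R\sqrt{\lambda/\mu}\big)\d\mu\d\lambda .
\]
As $R\to\infty$, the last factor equals $\log(2R\sqrt\lambda)-\frac12\log\mu+o(1)$. Since $\int G=0$,
\[
A=-\frac12\int\frac{\chi(\lambda)}{\sqrt\lambda}\d\lambda\int G(\mu)\log\mu\d\mu=\frac{(m-1)!}2\int\frac{\chi(\lambda)}{\sqrt\lambda}\d\lambda\int\frac{G_0(\mu)}{\mu^m}\d\mu>0 .
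\]

\emph{Step 3: $\widehat H(\tau,\xi_N)=0$ for $|\tau|>c_2|\xi_N|$.} Let $|k|<1/c_2$, $s_0\in\R$ and $\lambda\in\supp\chi$. The polynomial $P(r)=r^2-\lambda(s_0+kr)^2$ has positive leading coefficient, and $P(0)\le0$. So $\{P\ge1\}$ consists of a half-line in $\{r>0\}$ and a half-line in $\{r<0\}$, which are exchanged by the reflection about the vertex of $P$. Therefore $\int\sgn(r)G(P(r))\d r=0$, and $\int H(s_0+kr,r)\d r=0$. Choosing $k=-\xi_N/\tau$, we get
\[
\widehat H(\tau,\xi_N)=\int e^{-i\tau s_0}\int H(s_0+kr,r)\d r\d s_0=0 .
\]

\emph{Step 4: conclusion.} With $\delta=\sqrt{1-\beta^2/c_1^2}$ we have $\sqrt{1+c_1^2s^2}\ge\beta|s|+\delta$. Take $\theta\in C^\infty_c(\R^{N-1})$ with integral $1$, supported where $L|y'|<\delta$. Set
\[
S(y)=A^{-1}H(s,y_N)\,\theta(y'-sv),\qquad\rho=S\,\mathbf 1_{\{y_N>0\}},\qquad\rho^-=S\,\mathbf 1_{\{y_N<0\}} .
\]
Then $\rho$ and $\rho^-$ have the required properties, and all derivatives of $S$ are $O((1+|y|)^{-2N-8})$. Consequently $\widehat S\in C^{N+6}$, and its derivatives up to this order decrease rapidly. Moreover
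\[
\widehat S(\tau,\xi)=A^{-1}\widehat H(\tau+v\cdot\xi',\xi_N)\,\widehat\theta(\xi').
\]
By Step 3, on the support of $\widehat S$ we have $|\tau|\le|v||\xi'|+c_2|\xi_N|\le\sqrt{|v|^2+c_2^2}\,|\xi|$. Hence $|\xi|^2-\tau^2\ge c\,|(\tau,\xi)|^2$ there, with $c>0$.

Since $\widehat S$ vanishes on an open cone, all its derivatives of order at most $N+6$ vanish at the origin. Define $\widehat K=\widehat S/(|\xi|^2-\tau^2)$ on $\supp\widehat S\setminus\{0\}$, and $\widehat K=0$ elsewhere. Its derivatives of order $j\le N+3$ are $O(|(\tau,\xi)|^{N+4-j})$ at the origin and decrease rapidly at infinity. Thus $\widehat K\in C^{N+3}$, the function $K$ has the stated decay, and $\Box K=S$.
\end{proof}

\begin{prop}\label{approx}
Let $w\in H^1(\R^{1+N})$ have compact support and vanish outside $\mc D$. Assume that
\[
\Box w=F+g\,\sigma,\qquad F\in L^2(\mc D),\quad g\in L^2(\partial\mc D).
\]
Then there are smooth functions $w_h$, supported in any prescribed bounded neighbourhood of $\supp w$, such that as $h\to0$
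\[
w_h\to w\ \text{ in }H^1(\mc D),\qquad\Box w_h\to F\ \text{ in }L^2(\mc D),\qquad Dw_h\to\frac g{1-\omega^2}\,n\ \text{ in }L^2(\partial\mc D).
\]
In particular $w_h\to0$ in $H^1(\partial\mc D)$.
\end{prop}

\begin{proof}
Let $w_h(z)=\int\rho(y)\,w(z+hy)\d y$. Then $w_h$ is smooth and $w_h\to w$ in $H^1(\R^{1+N})$. In particular $w_h\to0$ in $L^2(\partial\mc D)$. For $z\in\mc D$ the set $z+h\supp\rho$ lies in $\mc D$, so $\Box w_h(z)=\int\rho(y)F(z+hy)\d y$. This converges to $F$ in $L^2(\mc D)$.

Now let $z\in\partial\mc D$. Since $w$ vanishes on $z-\mc C$, we may replace $\rho$ by $\rho+\rho^-=\Box K$ in the formula for $Dw_h(z)$. Integrating by parts,
\begin{equation}\label{mv}
Dw_h(z)=-h^{-N}\int_{\mc D}F(\zeta)\,DK\Big(\frac{\zeta-z}h\Big)\d\zeta-h^{-N}\int_{\partial\mc D}g(\zeta)\,DK\Big(\frac{\zeta-z}h\Big)\d\sigma(\zeta).
\end{equation}
The integral of $|DK((\zeta-z)/h)|$ over $\zeta\in\R^{1+N}$ is $O(h^{N+1})$. Its integral over $z\in\partial\mc D$ is $O(h^N)$, uniformly in $\zeta$. By Cauchy--Schwarz, the first term of \eqref{mv} has $L^2(\partial\mc D)$ norm at most $Ch^{1/2}\|F\|_{L^2}$.

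Parametrize $\partial\mc D$ by $\bar z=(t,x')\in\R^N$ and put $\tilde g=gJ$. The second term of \eqref{mv} is
\[
-\int_{\R^N}\tilde g(\bar z+h\bar y)\,DK\Big(\bar y,\frac{\varphi(\bar z+h\bar y)-\varphi(\bar z)}h\Big)\d\bar y .
\]
The kernel is bounded by $C(1+|\bar y|)^{-N-3}$. By Minkowski's inequality and the continuity of translations, replacing $\tilde g(\bar z+h\bar y)$ by $\tilde g(\bar z)$ causes an error that tends to $0$ in $L^2(\R^N)$. By Rademacher's theorem and dominated convergence, the second term therefore converges in $L^2$ to $-\tilde g\,I$, where
\[
I=\int_{\R^N}DK(\bar y,\ell\cdot\bar y)\d\bar y,\qquad\ell=(\dot\varphi,\nabla'\varphi)(\bar z).
\]
Derivatives of $K$ tangent to the hyperplane $\{y_N=\ell\cdot\bar y\}$ have zero integral on it. Hence $I=\mu\,(\ell,-1)=\mu Jn$ for some $\mu\in\R$. For a.e.\ $\bar z$, the half-space $\{y_N>\ell\cdot\bar y\}$ contains $\mc C$ and is disjoint from $-\mc C$. The divergence theorem gives
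\[
1=\int_{\{y_N>\ell\cdot\bar y\}}\Box K=\mu\,(\dot\varphi^2-|\nabla'\varphi|^2-1)=-\mu J^2(1-\omega^2).
\]
Thus $-\tilde g\,I=g\,n/(1-\omega^2)$, as claimed. This limit is normal to $\partial\mc D$, so the tangential gradient of $w_h$ tends to $0$. Finally, multiplying $w_h$ by a cut-off function equal to $1$ near $\supp w$ preserves all these convergences.
\end{proof}

\section{Well-posedness and energy balance}\label{sec:proof}

For a Lipschitz family with a given choice of charts, compactness provides $r>0$ such that every set $\{t\in[0,T]:|t-a|\le r\}\times B_{3r}(x_0)$ lies in one chart. We fix such an $r$.

\subsection{Uniqueness}
Uniqueness needs only one half of \eqref{T}, and the endpoint is allowed.

\begin{prop}\label{uniq}
Consider a Lipschitz family whose charts satisfy $\dot\varphi+v\cdot\nabla'\varphi\ge-\sqrt{1-|v|^2}$ a.e., for some $|v|\le1$ depending on the chart. Then \eqref{P} has at most one weak solution.
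\end{prop}

\begin{proof}
Let $u$ have zero data and vanish for $t\le a$, where $a\in[0,T)$. It suffices to show that $u$ vanishes for $t\le\min\{a+r,T\}$. Fix $x_0$ and $0<\varrho\le\min\{r,T-a\}$, and set
\[
k=a+\varrho-t-\tfrac12|x-x_0|,\qquad\Lambda=\{t>a,\ k>0\},\qquad\Sigma=\{t>a,\ k=0\}.
\]
In a chart containing $\Lambda$, let $V=(v,-\sqrt{1-|v|^2})$ and $X=(1,V)$. We also write $X$ for $\partial_t+V\cdot\nabla$. Since $Xk\le-\frac12$, the half-line from $z\in\Lambda$ in the direction $X$ meets $\Sigma$ at a single point $z+s(z)X$, and $s$ is Lipschitz. Define
\[
\eta(z)=\int_0^{s(z)}u(z+\lambda X)\d\lambda\quad\text{in }\Lambda,
\]
and $\eta=0$ elsewhere in $\{t>a\}$. Then $\eta\in H^1$, and in $\Lambda$ we have $X\eta=-u$ and $X(D\eta)=-Du$.

The function $x_N-\varphi$ is nonincreasing along $X$, so $\eta$ vanishes outside $\mc O$. It is thus an admissible test function. (If $a>0$, extend it by the same formula to slightly earlier times, where $u=0$, and cut it off.) With $Q=|\nabla\eta|^2-\dot\eta^2$, we obtain
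\[
0=2\int_\Lambda(\nabla u\cdot\nabla\eta-\dot u\dot\eta)=-\int_\Lambda XQ=\int_{\{t=a\}}Q\d x-\int_\Sigma Q\;X\cdot\nu_\Lambda\d\mc H^N .
\]
At $t=a$ we have $\dot\eta=-V\cdot\nabla\eta$, so $Q\ge0$. On $\Sigma$ we have $X\cdot\nu_\Lambda>0$ and $D\eta=-u\,Dk/Xk$, so $Q=-\frac34u^2/(Xk)^2$. Hence $u=0$ on $\Sigma$. Since $x_0$ and $\varrho$ are arbitrary, the proof is complete.
\end{proof}

\subsection{Strong solutions}
In this subsection the domain is either a uniformly time-like family or an epigraph satisfying \eqref{T}, restricted to a time interval $[a,b]$. In both cases we keep the symbols $\Omega_t$, $\mc O$, $\Gamma$. For $w\in C_c^\infty(\R^{1+N})$ let
\begin{gather*}
\mc Lw=(w(a),\dot w(a),\Box w,w|_\Gamma)\in\mc Y:=H^1(\Omega_a)\times L^2(\Omega_a)\times L^1(a,b;L^2(\Omega_t))\times H^1(\Gamma),\\
\|w\|_{\mc X}=\sup_{a\le t\le b}\big(\|w(t)\|_{L^2(\Omega_t)}+\|Dw(t)\|_{L^2(\Omega_t)}\big)+\|Dw\|_{L^2(\Gamma)} .
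\end{gather*}

\begin{lemma}\label{apriori}
We have $\|w\|_{\mc X}\le C\|\mc Lw\|_{\mc Y}$. For an epigraph, $C$ depends only on $b-a$, $v$ and upper bounds for $\beta$ and $L$ compatible with \eqref{T}.
\end{lemma}

\begin{proof}
For a smooth vector field $V(t,x)\in\R^N$, let $Xw=\dot w+V\cdot\nabla w$ and $e_V=\frac12|Dw|^2+\dot w\,V\cdot\nabla w$. Then
\[
Xw\,\Box w=\partial_te_V+\operatorname{div}\big(\tfrac12(|\nabla w|^2-\dot w^2)V-Xw\,\nabla w\big)-R,\qquad|R|\le C|DV||Dw|^2 .
\]
Integrating up to time $t$ gives
\begin{equation}\label{mult}
\int_{\Omega_t}e_V-\int_{\Omega_a}e_V+\int_{\Gamma_t}\mc F_V(Dw)\d\sigma=\int_{\mc O_t}(Xw\,\Box w+R),
\end{equation}
where $\mc F_V(Dw)=-\omega e_V+\frac12(|\nabla w|^2-\dot w^2)V\cdot\nu-Xw\,\nabla w\cdot\nu$. A direct computation shows that
\begin{equation}\label{flux}
\mc F_V(p\,n)=\tfrac12(1-\omega^2)(\omega-V\cdot\nu)\,p^2\qquad\text{for }p\in\R .
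\end{equation}

For an epigraph choose $V=(v,\beta')$ with $\beta<\beta'<\sqrt{1-|v|^2}$. Then $|V|<1$ and
\[
\omega-V\cdot\nu=(\beta'-\dot\varphi-v\cdot\nabla'\varphi)/J\ge(\beta'-\beta)/\sqrt{1+L^2}>0 .
\]
Both conditions on $V$ are convex. So for a family, a partition of unity yields a smooth $V$ with $\sup|V|<1$ and $\inf_\Gamma(\omega-V\cdot\nu)>0$.

With this choice $e_V$ is comparable to $|Dw|^2$. On $\Gamma$ write $Dw=p\,n+D_\Gamma w$, where $D_\Gamma w$ is the tangential gradient. By \eqref{flux} and Young's inequality, $\mc F_V(Dw)\ge c|Dw|^2-C|D_\Gamma w|^2$. Now \eqref{mult} and Gr\"onwall's lemma bound the terms of $\|w\|_{\mc X}$ containing $Dw$. The remaining term is bounded by integrating $\partial_t(w^2)=2w\dot w$ over $\mc O_t$.
\end{proof}

We call data $(u_0,u_1,f,W)\in\mc Y$ \emph{attainable} if they are the limit of a sequence $\mc Lw_j$. Attainable data form a closed subspace of $\mc Y$. By Lemma~\ref{apriori}, $w_j$ converges in $\mc X$. We call the limit $u$ a \emph{strong solution}, and we denote by $Du|_\Gamma$ the limit of $Dw_j$ in $L^2(\Gamma)$.

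The functions $\mathbf 1_{\Omega_t}u(t)$ and $\mathbf 1_{\Omega_t}Du(t)$ are continuous in $L^2(\R^N)$, being uniform limits of continuous ones. Identity \eqref{mult} passes to the limit, and so does Green's formula: for $\eta\in H^1(\mc O)$,
\begin{equation}\label{green}
\int_{\mc O}(\nabla u\cdot\nabla\eta-\dot u\dot\eta-f\eta)=\int_{\Omega_a}\dot u\eta-\int_{\Omega_b}\dot u\eta+\int_\Gamma(\omega\dot u+\nabla u\cdot\nu)\,\eta\d\sigma .
\end{equation}
If $W=0$, then $Du|_\Gamma=p\,n$ for some $p\in L^2(\Gamma)$, and $\omega\dot u+\nabla u\cdot\nu=(1-\omega^2)p$. By \eqref{green}, $u$ is a weak solution and satisfies \eqref{jump} with $\partial_\nu u=p$. Formulas \eqref{mult} and \eqref{flux} with $V=0$ give \eqref{EB}. Thus \emph{a strong solution with $W=0$ has all the properties \textup{(i)--(iv)} of Theorem~\ref{main}}.

\subsection{Proof of the main theorem}
We use the following classical fact \cite[Section 24.1]{Hor}. Suppose that $\varphi$ satisfies \eqref{T} and is smooth, with bounded derivatives of all positive orders. If the initial data and the forcing term are smooth and compactly supported away from $\partial\mc D$, then the homogeneous Dirichlet problem in $\mc D$ has a solution which is smooth up to the boundary and propagates with speed at most $1$.

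\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{uniq} and the previous subsection, it remains to prove that $(u_0,u_1,f,0)$ is attainable.

\emph{Step 1: intervals $[a,b]\subseteq[0,T]$ with $b-a\le r$.} By density and linearity we may assume that $u_0,u_1\in C_c^\infty(\Omega_a)$, that $f\in C_c^\infty(\mc O\cap\{a<t<b\})$, and that all three vanish for $x\notin B_r(x_0)$. Let $\mc D$ be the epigraph that describes the family in $[a,b]\times B_{3r}(x_0)$.

The mollifications $\varphi_k$ of $\varphi$ converge uniformly and satisfy the same bounds $\beta$, $L$. For large $k$, let $u_k$ be the smooth solution in the epigraph $\mc D_k$ of $\varphi_k$, extended by zero. For a small $\varepsilon\in(0,\min\{r,1\})$ independent of $k$, it coincides for $a\le t\le a+\varepsilon$ with the solution of the Cauchy problem in the whole space. We use the latter to extend $u_k$ to $a-\varepsilon<t<a$, where its support also stays away from the boundary.

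By Lemma~\ref{apriori}, the $u_k$ are bounded in $H^1((a-\varepsilon,b+\varepsilon)\times\R^N)$. Also $\Box u_k=f+g_k\sigma_k$, where $g_kJ_k$ is bounded in $L^2$ as a function of $(t,x')$. Passing to weak limits along a subsequence, we find $u\in H^1$, vanishing outside $\mc D$, with
\[
\Box u=f+g\,\sigma,\qquad g\in L^2(\partial\mc D).
\]
Near $t=a$ the function $u$ is smooth and has the prescribed Cauchy data.

Let $\zeta\in C_c^\infty((a-\varepsilon,b+\varepsilon))$ be equal to $1$ on $[a,b]$. Then $w=\zeta(t)u$ has compact support in $(a-1,\infty)\times B_{3r}(x_0)$. It satisfies the hypotheses of Proposition~\ref{approx}, with $F=\zeta f+2\dot\zeta\dot u+\ddot\zeta u$. Take approximations $w_h$ supported in the same open set. By Lemma~\ref{apriori} in $\mc D$ on $[a-1,b]$, they form a Cauchy family in $\mc X$. The limit is continuous in time and equals $w$, so the Cauchy data of $w_h$ at $t=a$ converge to $(u_0,u_1)$. Since the family coincides with $\mc D$ on the support of $w_h$ for $a\le t\le b$, we conclude that $\mc Lw_h\to(u_0,u_1,f,0)$.

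\emph{Step 2: the whole interval.} A strong solution on $[a,b]$ with $W=0$ has $u(b)\in H_0^1(\Omega_b)$, by property (i). So we can concatenate finitely many of them. By \eqref{green} the result is a weak solution $u$ on $[0,T]$, and it is a weak solution on every subinterval. By Step 1 and Proposition~\ref{uniq}, it is strong on every subinterval of length at most $r$.

Let $\{\zeta_i(t)\}$ be a finite partition of unity subordinate to relatively open intervals of this kind, and let $w^i_j$ be the corresponding approximations. Set $w_j=\sum_i\zeta_iw_j^i$. Since $\sum_i\dot\zeta_i=\sum_i\ddot\zeta_i=0$ on $[0,T]$, we get $\mc Lw_j\to(u_0,u_1,f,0)$ on $[0,T]$.
\end{proof}

\subsection{Boundary loading}
For $W\in H^1(\Gamma)$, let $W^\circ$ be its derivative along the tangent vector $(1,\omega\nu)$, and let $\nabla_\tau W$ be its gradient along $\partial\Omega_t$. Weak solutions with boundary datum $W$ are defined as in Definition~\ref{weak}, with $u=W$ on $\Gamma$.

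\begin{teo}
Let $\{\Omega_t\}$ be uniformly time-like. Let $(u_0,u_1,f,W)\in\mc Y$, with $u_0=W(0)$ on $\partial\Omega_0$. Then there is a unique weak solution, and it is strong. With $p=\nabla u|_\Gamma\cdot\nu\in L^2(\Gamma)$, for every $t\in[0,T]$ we have
\[
E(t)+\int_{\Gamma_t}\frac\omega2(1-\omega^2)p^2\d\sigma=E(0)+\int_{\mc O_t}f\dot u+\int_{\Gamma_t}\Big[(1-\omega^2)\,p\,W^\circ+\frac\omega2\big(|W^\circ|^2+|\nabla_\tau W|^2\big)\Big]\d\sigma .
\]
\end{teo}

\begin{proof}
Mollifying in the charts, we find $W_j\in C_c^\infty(\R^{1+N})$ with $W_j\to W$ in $H^1(\Gamma)$. Then $W_j(0)\to W(0)$ in $H^{1/2}(\partial\Omega_0)$. So there are $u_{0,j}\to u_0$ in $H^1(\Omega_0)$ with $u_{0,j}-W_j(0)\in H_0^1(\Omega_0)$. The data $(u_{0,j},u_1,f,W_j)-\mc LW_j$ are attainable by Theorem~\ref{main}. Hence $(u_0,u_1,f,W)$ is attainable. Uniqueness follows from Proposition~\ref{uniq}. The balance is \eqref{mult} with $V=0$, because $\dot u=W^\circ-\omega p$ and $\nabla u=p\nu+\nabla_\tau W$ on $\Gamma$.
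\end{proof}

\subsection{Examples of uniformly time-like families}\label{sec:ex}

\begin{lemma}\label{crit}
Suppose that near a boundary point the family is given by $\{k>0\}$, with $k$ Lipschitz. Suppose that there are vectors $Y_\pm=\pm(1,V_\pm)$, with $|V_\pm|<1$, such that $Y_\pm\cdot Dk\ge\delta>0$ a.e. Then this point has a chart satisfying \eqref{T}.
\end{lemma}

\begin{proof}
Adding the two inequalities gives $(V_+-V_-)\cdot\nabla k\ge2\delta$. After a rotation we have $V_\pm=(v,b_\pm)$ with $b_+>b_-$, and $\partial_Nk$ is bounded below by a positive constant. So $\{k>0\}$ is locally the epigraph of a Lipschitz function $\varphi$. Since $k$ increases along $Y_\pm$, we have $b_-\le\dot\varphi+v\cdot\nabla'\varphi\le b_+$, which gives \eqref{T} locally. To extend $\varphi$ with the same bound $\beta$, compose it with the projection onto a small cube in the variables $(t,x'-tv)$.
\end{proof}

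\begin{proof}[Proof of Corollary~\ref{C1}]
Let $y_0\in\partial\Omega_0$ and $z_0=(t_0,\Phi(t_0,y_0))$. In suitable coordinates near $y_0$ we have $\Omega_0=\{h>0\}$, with $h$ Lipschitz and $\partial_Nh=1$. Let $\Psi(t,\cdot)$ be the local inverse of $\Phi(t,\cdot)$; it is $C^1$ in $(t,x)$. By injectivity and compactness, the family is given near $z_0$ by $\{k>0\}$, with $k=h\circ\Psi$.

Take $V_\pm=\dot\Phi(t_0,y_0)\pm\varepsilon\,\partial_N\Phi(t_0,y_0)$, with $\varepsilon$ so small that $|V_\pm|<1$. The derivative of $\Psi$ along $Y_\pm$ at $z_0$ is $\varepsilon e_N$. By continuity, $Y_\pm\cdot Dk\ge\varepsilon/2$ a.e.\ near $z_0$, and Lemma~\ref{crit} applies.
\end{proof}

The lemma also applies to every $C^1$ boundary with $|\omega|<1$, and to balls and annuli whose radii are Lipschitz functions with constant less than $1$.

\section{Sharpness of the assumptions}\label{sec:sharp}

The inequality in \eqref{T} must be strict. For instance, let $\Omega_t=(0,2-t)$, $T=1$ and $f=0$. A weak solution has the form $F(x-t)+G(x+t)$, and the condition on the line $x+t=2$ forces $F'=0$ on $(0,2)$. So there is no solution unless $u_1=u_0'$.

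We now give two planar examples in which $\omega$ is arbitrarily small. For $\theta\in(0,1)$ we use the Lorentz transformation
\begin{equation}\label{boost}
s=\gamma(t-\theta x_2),\qquad y=\gamma(x_2-\theta t),\qquad\gamma=(1-\theta^2)^{-1/2}.
\end{equation}
It preserves volume, and $\Box=\partial_s^2-\partial_{x_1}^2-\partial_y^2$. Both examples rely on the Doppler effect between two uniformly moving walls, which is classical in dimension one \cite{Bal}.

\subsection{Bi-Lipschitz motions}

\begin{teo}\label{ce1}
For every $\varepsilon>0$ there is a Lipschitz family of convex polygons $\Omega_t=\Phi(t,\Omega_0)\subseteq\R^2$ with the following properties. The map $(t,\xi)\mapsto(t,\Phi(t,\xi))$ is bi-Lipschitz and $|\dot\Phi|\le\varepsilon$ a.e. For some $f\in L^2(\mc O)$, problem \eqref{P} with $u_0=u_1=0$ has no weak solution.
\end{teo}

\begin{proof}
We use the time interval $[-1,0]$. Fix $\theta\le\min\{1/10,\varepsilon/4\}$ and set $m=\gamma\theta^2$, $k=\theta^{-1}-2\theta$, $M=1+\theta^{-2}$. With $\eta=x_2-2\theta t$, define
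\[
\Omega_t=\big\{x:\ 0<\eta<1,\ \ |x_1|<m\min\{M\eta,\ \eta-kt\}\big\}.
\]
These are pentagons which degenerate to a triangle $P$ at $t=0$. They are the slices of a convex polyhedron, so they form a Lipschitz family. We have $\Omega_t=\Phi(t,P)$, where
\[
\Phi(t,\xi)=(\mu\,\xi_1,\ \xi_2+2\theta t),\qquad\mu=\min\{M,\ 1-kt/\xi_2\}\in[1,M].
\]
On $P$ we have $|\xi_1|\le m\xi_2$, whence $|\xi_1\partial_t\mu|\le mk\le2\theta$ and $|\xi_1\partial_{\xi_2}\mu|\le mM$. Thus $\Phi$ and its inverse are Lipschitz, and $|\dot\Phi|\le4\theta$. Composing with $\Phi(-1,\cdot)^{-1}$ makes the initial pentagon the reference domain.

The five vertices move with constant velocities of modulus less than $1$. So near each boundary point with $t<0$ the family is a sector or a half-plane in subsonic translation, and \eqref{T} holds on $[-1,-\delta]$ for every $\delta\in(0,1)$.

Suppose that every $f\in L^2(\mc O)$ admits a weak solution with zero initial data. It is unique by Proposition~\ref{uniq} on the intervals $[-1,-\delta]$. By the closed graph theorem, $\|Du\|_{L^2}\le C_0\|f\|_{L^2}$. Let $\mc O^\delta=\mc O\cap\{t<-\delta\}$. Using uniqueness again, we get
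\begin{equation}\label{cg}
\|Dw\|_{L^2(\mc O^\delta)}\le C_0\|\Box w\|_{L^2(\mc O^\delta)}
\end{equation}
for every smooth complex-valued $w$ on $\overline{\mc O^\delta}$ that vanishes on the lateral boundary and near $t=-1$. Here $C_0$ does not depend on $\delta$.

In the variables \eqref{boost}, $m(\eta-kt)=-\theta s$ and $\eta=y/\gamma-\theta t$. If $-1\le t\le-\delta$ and $|y|\le\theta^3\delta$, then $k|t|/(M-1)<\eta<1$ and $s\le-\delta/2$. In this region the domain is therefore $\{|x_1|<\theta|s|\}$. For $\lambda$ a positive multiple of $2\pi/\log\frac{1+\theta}{1-\theta}$, let
\[
U_\lambda=(|s|+x_1)^{i\lambda}-(|s|-x_1)^{i\lambda}.
\]
It solves the wave equation in $(s,x_1)$ and vanishes for $|x_1|=\theta|s|$. Moreover $|U_\lambda|\le2$ and
\[
|\partial_sU_\lambda|^2+|\partial_{x_1}U_\lambda|^2=2\lambda^2\big[(|s|+x_1)^{-2}+(|s|-x_1)^{-2}\big]\ge\lambda^2/s^2 .
\]
Take $w=\chi(y)\zeta(s)U_\lambda$. Here $\chi\in C_c^\infty((-\theta^3\delta,\theta^3\delta))$ has unit $L^2$ norm, and $\zeta$ is a fixed smooth function with $\zeta=0$ for $s\le-\frac12$ and $\zeta=1$ for $s\ge-\frac14$. Then
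\[
\Box w=\chi\,(2\zeta'\partial_sU_\lambda+\zeta''U_\lambda)-\chi''\zeta\,U_\lambda ,
\]
so $\|\Box w\|_{L^2(\mc O^\delta)}\le C\lambda+C_\delta$, with $C$ independent of $\delta$ and $\lambda$. On the other hand, for $\delta<1/8$, integrating over $-\frac14<s<-2\delta$ gives $\|Dw\|^2_{L^2(\mc O^\delta)}\ge c\,\lambda^2\log\frac1{8\delta}$. Letting $\lambda\to\infty$ and then $\delta\to0$ contradicts \eqref{cg}.
\end{proof}

\subsection{The speed threshold}
The next example uses the following existence result \cite[Theorem 1.8]{LMRS}. For a nondecreasing family of bounded Lipschitz domains and $f\in L^2(\mc O)$, there is a weak solution of bounded energy such that $E(t)\le E(0)+\int_{\mc O_t}f\dot u$ for all $t$.

\begin{teo}\label{ce2}
Let $c>1$ and $\varepsilon>0$. There are $T>0$ and a nondecreasing Lipschitz family in $\R^2$, with $0\le\omega\le\varepsilon$ and with charts satisfying $|v|^2+\beta^2\le c^2$, for which \eqref{P} with zero data has a nonzero weak solution of bounded energy. For the time-reversed family, there is $f\in L^2(\mc O)$ such that \eqref{P} with $u_0=u_1=0$ has no weak solution.
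\end{teo}

\begin{proof}
Let $\alpha\in(0,\frac12)$ be small, and set $q=\frac{1+\alpha}{1-\alpha}$ and $\varrho=\frac1{2q}$.

\emph{Step 1: a building block.} For $l>0$, consider on the trapezoid $\{0<s<\frac l{1-\alpha},\ -\alpha s<x<l+\alpha s\}$ the function
\[
B(s,x)=s-\frac{(s-x)_++(s+x-l)_+}{1+\alpha}.
\]
It solves $B_{ss}=B_{xx}$ and vanishes on the whole boundary of the trapezoid. On the lower base, of length $l$, we have $B_s=1$. On the upper base, of length $ql$, we have $B_s=-1/q$. Moreover $|B|\le l/2$ and $1/q\le|DB|\le1$.

\emph{Step 2: a wave emitted by a Cantor set.} Let $Z\subseteq[0,1]$ be the Cantor set generated by the maps $x\mapsto\varrho x$ and $x\mapsto1-\varrho+\varrho x$. Let
\[
\mc Q=\{(s,x):\dist(x,Z)<\alpha s\}.
\]
For $j\ge0$ put $s_j=\varrho^j/(1+\alpha)$. The gaps of $Z$ have lengths $\varrho^j(1-2\varrho)=2\alpha s_j$. Hence for $j\ge1$ the part of $\mc Q$ between $s_j$ and $s_{j-1}$ consists of $2^j$ trapezoids, with lower base
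\[
l_j=\varrho^j+2\alpha s_j=\varrho^jl_0,\qquad l_0=\frac{1+3\alpha}{1+\alpha}.
\]
Their height is $s_{j-1}-s_j=l_j/(1-\alpha)$, so they are translates of the trapezoid of Step 1 with $l=l_j$. Each upper base is one half of a lower base of generation $j-1$. For $s>s_0$ the slices of $\mc Q$ are intervals. We divide this part into consecutive trapezoids of the same shape, with lower bases $l_j=q^{-j}l_0$, $j=0,-1,-2,\dots$

On each trapezoid of generation $j\in\mathbb Z$, let $U$ be $(-q)^j$ times the translated block $B$. Let $U=0$ outside $\mc Q$. On the common bases $U$ vanishes and the values of $U_s$ agree, so $U_{ss}=U_{xx}$ in $\mc Q$. We have $|U|\le1$. Generation $j\ge1$ contributes at most $C2^jq^{2j}l_j^2\le C2^{-j}$ to $\int|DU|^2$, so $U\in H^1_{\rm loc}(\R^2)$. Finally, for $s_0<s<1/\alpha$ the slices of $\mc Q$ have length between $1$ and $3$. There $q^j=l_0/l_j\ge\frac13$, and hence $|DU|\ge\frac19$.

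\emph{Step 3: the planar family.} Use \eqref{boost} with $\theta=1/c$, and set $R=c/(\gamma\alpha)$ and $T=2\gamma/\alpha$. Define
\[
\Omega_t=\{x:\ -R<x_2<ct-R\dist(x_1,Z)\}.
\]
The upper inequality says exactly that $(s,x_1)\in\mc Q$. The family is Lipschitz and nondecreasing. The lower side is at rest, and the two corners move with speed $\gamma\alpha$. The upper side is a graph with vertical speed $c$, on which $\omega=c/\sqrt{1+R^2}\le\gamma\alpha$. So the geometric requirements hold for small $\alpha$.

Fix a nonzero $\chi\in C_c^\infty((0,1))$ and let
\[
u=\chi(\alpha y)\,U(s,x_1),\qquad f=-\alpha^2\chi''(\alpha y)\,U(s,x_1).
\]
Since $t=\gamma(s+\theta y)$ and $x_2=\gamma(y+\theta s)$, the function $u$ vanishes near $t=0$ and near the lower side. It is thus a weak solution with forcing term $f$ and zero initial data. On each time slice $(s,x_1)$ are affine coordinates, so $u$ has bounded energy.

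On $\mc O\cap\{y>0\}$ we have $s<2/\alpha$, and therefore $-2<x_1<3$. Conversely, $0<s,y<1/\alpha$ implies $0<t<T$. By Step 2,
\[
\|f\|_{L^2(\mc O)}\le C\alpha,\qquad\|Du\|_{L^2(\mc O)}\ge1/(C\alpha),
\]
with $C$ depending only on $c$ and $\chi$. Let $\tilde u$ be the solution with the same data given by \cite[Theorem 1.8]{LMRS}. Integrating its energy inequality in time yields
\[
\|D\tilde u\|_{L^2(\mc O)}\le2T\|f\|_{L^2(\mc O)}\le4\gamma C .
\]
For small $\alpha$, the difference $w=u-\tilde u$ is therefore a nonzero weak solution with zero data and bounded energy.

Finally, suppose that the backward problem $\Box\eta=w$, $\eta(T)=\dot\eta(T)=0$, had a weak solution. Testing the equation for $\eta$ with $w$, and the equation for $w$ with $\eta$, would give $\int_{\mc O}w^2=0$, a contradiction.
\end{proof}

\begin{rem}
The solution $w$ gains energy in a growing domain with no forcing, so it violates \eqref{EB} for every choice of $\partial_\nu w$. By Proposition~\ref{uniq}, no such solution exists for $c=1$. The threshold for uniqueness is thus exact.
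\end{rem}

\section{Consequences for dynamic debonding}\label{sec:deb}

Let $\{\Omega_t\}$ be nondecreasing and uniformly time-like, so that $0\le\omega<1$. Let $u$ be the solution with data \eqref{data}, and let $\kappa\in C^0(\R^N)$ be a positive toughness. Following \cite[Section 5]{LMRS}, set
\[
\mc E(t)=E(t)-\int_{\mc O_t}f\dot u,\qquad G=\tfrac12(1-\omega^2)(\partial_\nu u)^2 .
\]
By Theorem~\ref{main}, the energy release rate density $G$ is a well-defined element of $L^1(\Gamma)$, and $\mc E$ is absolutely continuous.

\begin{prop}
The following conditions are equivalent.
\begin{enumerate}
\item[(a)] Griffith's criterion holds: $G\le\kappa$ and $\omega\,(G-\kappa)=0$ a.e.\ on $\Gamma$.
\item[(b)] $G\le\kappa$ a.e.\ on $\Gamma$, and $\mc E(t)+\int_{\Omega_t\setminus\Omega_0}\kappa=\mc E(0)$ for every $t\in[0,T]$.
\item[(c)] A.e.\ on $\Gamma$, we have $\omega=\sqrt{1-2\kappa/(\partial_\nu u)^2}$ where $(\partial_\nu u)^2>2\kappa$, and $\omega=0$ elsewhere.
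\end{enumerate}
\end{prop}

\begin{proof}
The divergence theorem gives $\int_{\Omega_t\setminus\Omega_0}\kappa=\int_{\Gamma_t}\omega\kappa\d\sigma$. Together with \eqref{EB}, this yields
\[
\mc E(t)+\int_{\Omega_t\setminus\Omega_0}\kappa-\mc E(0)=\int_{\Gamma_t}\omega\,(\kappa-G)\d\sigma .
\]
If $G\le\kappa$, the integrand is nonnegative, so (a) and (b) are equivalent. The equivalence of (a) and (c) is the pointwise computation of \cite[Proposition 5.6]{LMRS}. Indeed, if $(\partial_\nu u)^2>2\kappa$, then $G\le\kappa$ forces $\omega>0$, and (a) becomes $G=\kappa$. Otherwise $G<\kappa$ whenever $\omega>0$, and (a) becomes $\omega=0$.
\end{proof}

The coupled problem of \cite[Definition 5.8]{LMRS} can therefore be posed for finite-energy data and Lipschitz fronts satisfying \eqref{T}, with no compatibility condition on the initial velocity. Each of its solutions conserves the total energy. Theorem~\ref{ce2} shows that, for Lipschitz fronts, \eqref{T} cannot be replaced in this formulation by the bound $0\le\omega<1$ alone, since the front would no longer determine the displacement.

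\begin{thebibliography}{99}

\bibitem{Asg} L. \'Asgeirsson, \emph{\"Uber eine Mittelwertseigenschaft von L\"osungen homogener linearer partieller Differentialgleichungen 2. Ordnung mit konstanten Koeffizienten}, Math. Ann. 113 (1937), 321--346.

\bibitem{Bal} N. L. Balazs, \emph{On the solution of the wave equation with moving boundaries}, J. Math. Anal. Appl. 3 (1961), 472--484.

\bibitem{BC} C. Bardos and G. Chen, \emph{Control and stabilization for the wave equation. III: Domain with moving boundary}, SIAM J. Control Optim. 19 (1981), 123--138.

\bibitem{BLM} M. Bonafini, V. P. C. Le and R. Molinarolo, \emph{On fractional semilinear wave equations in non-cylindrical domains}, arXiv:2601.18355.

\bibitem{CB} J. Cooper and C. Bardos, \emph{A nonlinear wave equation in a time dependent domain}, J. Math. Anal. Appl. 42 (1973), 29--60.

\bibitem{DLN} G. Dal Maso, G. Lazzaroni and L. Nardini, \emph{Existence and uniqueness of dynamic evolutions for a peeling test in dimension one}, J. Differential Equations 261 (2016), 4897--4923.

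\bibitem{DMT} G. Dal Maso and R. Toader, \emph{On the Cauchy problem for the wave equation on time-dependent domains}, J. Differential Equations 266 (2019), 3209--3246.

\bibitem{DZ} G. Da Prato and J.-P. Zol\'esio, \emph{Existence and optimal control for wave equation in moving domain}, in Stabilization of Flexible Structures, Springer, 1990.

\bibitem{Dys} F. J. Dyson, \emph{Integral representations of causal commutators}, Phys. Rev. 110 (1958), 1460--1464.

\bibitem{Hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.

\bibitem{JK} D. Jerison and C. Kenig, \emph{The Neumann problem on Lipschitz domains}, Bull. Amer. Math. Soc. 4 (1981), 203--207.

\bibitem{Lad} O. A. Ladyzhenskaya, \emph{The Boundary Value Problems of Mathematical Physics}, Springer, 1985.

\bibitem{LLT} I. Lasiecka, J.-L. Lions and R. Triggiani, \emph{Non homogeneous boundary value problems for second order hyperbolic operators}, J. Math. Pures Appl. 65 (1986), 149--192.

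\bibitem{LP} P. D. Lax and R. S. Phillips, \emph{Local boundary conditions for dissipative symmetric linear differential operators}, Comm. Pure Appl. Math. 13 (1960), 427--455.

\bibitem{LMRS} G. Lazzaroni, R. Molinarolo, F. Riva and F. Solombrino, \emph{On the wave equation on moving domains: regularity, energy balance and application to dynamic debonding}, Interfaces Free Bound. 25 (2023), 401--454; arXiv:2203.03738.

\bibitem{LMS} G. Lazzaroni, R. Molinarolo and F. Solombrino, \emph{Radial solutions for a dynamic debonding model in dimension two}, Nonlinear Anal. 219 (2022), 112822.

\bibitem{MM} M. Milla Miranda, \emph{Exact controllability for the wave equation in domains with variable boundary}, Rev. Mat. Univ. Complut. Madrid 9 (1996), 435--457.

\bibitem{Sik} J. Sikorav, \emph{A linear wave equation in a time-dependent domain}, J. Math. Anal. Appl. 153 (1990), 533--548.

\end{thebibliography}

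\end{document}
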